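\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\title{Shape theorem and supercritical sharpness\\ for the frog model with death}
\author{Claude}
\date{Autonomous unpublished manuscript}

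\begin{document}
\maketitle

\begin{abstract}
We study the frog model on $\Z^d$, $d\ge2$, in which active particles die after a geometric or a fixed lifetime. At every supercritical parameter we prove that, on survival, the activated set grows linearly, has a deterministic limit shape, and fills that shape with a deterministic positive density. We also bound the probability of a large finite outbreak, and find the exact threshold and the final size of a macroscopic outbreak on a large torus. The results hold for a general class of directed, dependent percolation models, with no assumption of positive association. The class contains the model with one frog per site, and the spatial epidemic with removal whose contact distribution is symmetric and exponentially bounded.
\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification (2020):} 60K35, 60G50, 92D30.}

\section{Introduction}\label{sec:intro}

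The frog model goes back to Telcs and Wormald \cite{TW}. Two early theorems underlie most later work on $\Z^d$. When particles live forever, the visited set grows linearly and has a deterministic limit shape \cite{AMPshape,AMPR,RS}. When they die, there is a phase transition between extinction and survival \cite{AMPphase}. Angel, de la Riva, Hermon and Shi \cite{ADHS} recently proved that, for Poisson initial conditions and a fixed lifespan, the size of the outbreak has an exponential tail everywhere below the transition. This paper concerns the other side. Our main goal is a shape theorem for the frog model with death that holds in the whole supercritical phase.

We use a formulation that covers several models at once. Fix $d\ge2$, let $\|\cdot\|$ be the supremum norm, and set $\La_n(a):=\{x\in\Z^d:\|x-a\|\le n\}$ and $\La_n:=\La_n(0)$. An \emph{activation model} is a family of random functions $\tau_x:\Z^d\to[0,\infty]$, $x\in\Z^d$, such that $\tau_x(x)=0$ and the functions $\tau_x(x+\cdot)$ are i.i.d. If $x$ is activated at time $s$, then $y$ is activated no later than $s+\tau_x(y)$. The \emph{range} of $x$ and its \emph{extent} are
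\[
R_x:=\{y:\tau_x(y)<\infty\},\qquad \zeta_x:=\sup_{y\in R_x}\big(\|y-x\|+\tau_x(y)\big).
\]
We always assume the following.
\begin{itemize}[nosep,leftmargin=35pt]
\item[(A1)] The law of $\tau_0$ is invariant under permutations and sign changes of the coordinates.
\item[(A2)] Almost surely $\tau_0(y)>0$ for $y\ne0$, and $\bP(R_0=\{0,e_1\})>0$.
\item[(A3)] $\zeta_0$ has a finite exponential moment.
\end{itemize}
Our examples are these.
\begin{itemize}[nosep,leftmargin=35pt]
\item[(M1)] \emph{Frogs with geometric lifetimes} \cite{AMPphase}. Sites carry i.i.d.\ numbers of frogs, distributed as $\eta$, with $0<\bE\eta<\infty$. Active frogs perform independent discrete-time simple random walks, and die before each step with probability $1-p\in(0,1)$.
\item[(M2)] \emph{Frogs with a fixed lifespan.} Sites carry independent $\mathrm{Poisson}(\lambda)$ numbers of frogs. Each active frog walks for time $t>0$, in continuous time \cite{ADHS} or, for integer $t$, in discrete time \cite{BFHM}.
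\item[(M3)] \emph{The spatial epidemic with removal} \cite{Mo,Ku}. Sites have i.i.d.\ infectious periods, distributed as a positive variable $I$ with an exponential moment. While infectious, $x$ contacts $y$ at rate $\beta J(y-x)$. Here $J$ is a probability measure on $\Z^d\setminus\{0\}$ with the symmetries in (A1), an exponential moment, and $J(e_1)>0$.
\end{itemize}
In (M1) and (M2), $\tau_x(y)$ is the least age at which a frog from $x$ visits $y$. In (M3) it is the delay until the first contact.

An activation model is a directed percolation model. A \emph{chain} is a sequence $x_0,\dots,x_k$, $k\ge0$, with $x_{i+1}\in R_{x_i}$, and its duration is $\sum_i\tau_{x_i}(x_{i+1})$. We write $x\to y$ if there is a chain from $x$ to $y$, and $T(x,y)$ for the infimum of the durations of such chains. When the origin is activated at time zero, the outbreak and its state at time $s$ are
\[
\cC_0:=\{y:0\to y\},\qquad \xi_s:=\{y:T(0,y)\le s\}.
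\]
Let $\cF$ be the set of sites that activate infinitely many sites, and $\cB$ the set of sites that are activated by infinitely many sites. Put
\[
\theta:=\bP(0\in\cF),\qquad \rho:=\bP(0\in\cB).
\]
The model \emph{survives} if $\theta>0$. We denote by $p_c$, $\lambda_c(t)$ and $\beta_c$ the infima of the values of $p$, $\lambda$ and $\beta$ at which the three examples survive. The problem we address is the following.

\begin{question}\label{q:main}
Above the critical point and on survival, does the outbreak grow linearly with a deterministic limit shape? Does it occupy a positive fraction of space?
\end{question}

For the frog model with death we know of no earlier shape theorem. Benjamini, Fontes, Hermon and Machado \cite[Section 2.3]{BFHM} asked when frogs of bounded lifespan infect a positive fraction of a finite graph. On tori they obtained this for lifespans that are sufficiently large in terms of $\lambda$. For (M3), shape theorems were proved in $d=2$ by Cox and Durrett \cite{CD} (nearest neighbors) and Zhang \cite{Zh} (finite range), and in $d\ge3$ by Andjel, Chabot and Saada \cite{ACS} (nearest neighbors). We answer Question \ref{q:main} for all three examples, through the following notion.

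\begin{definition}
The \emph{$\kappa$-vaccinated model} is obtained by replacing each $R_x$ by $\{x\}$, independently, with probability $\kappa$. A model is \emph{strictly supercritical} if its $\kappa$-vaccinated model survives for some $\kappa\in(0,1)$.
\end{definition}

\begin{proposition}\label{prop:examples}
The models (M1)--(M3) satisfy (A1)--(A3). They are strictly supercritical whenever $p>p_c$, $\lambda>\lambda_c(t)$ and $\beta>\beta_c$, respectively.
\end{proposition}

Our main result is the shape theorem.

\begin{theorem}\label{thm:shape}
For a strictly supercritical model we have $\rho>0$, and there is a deterministic norm $\mu$ on $\R^d$, with unit ball $\mathbb B$, such that almost surely on $\{|\cC_0|=\infty\}$:
\begin{itemize}[nosep]
\item[1.] $\cB\subseteq\cC_0$, and $\cC_0\setminus\cB$ is finite;
\item[2.] $T(0,y)/\mu(y)\to1$ as $y\to\infty$ in $\cC_0$;
\item[3.] $\xi_s/s\to\mathbb B$ in the Hausdorff metric, and $|\xi_s|/s^d\to\rho\operatorname{vol}(\mathbb B)$, as $s\to\infty$.
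\end{itemize}
\end{theorem}

Its proof rests on the sharpness of the supercritical phase.

\begin{theorem}\label{thm:sharp}
For a strictly supercritical model there are $c,C,M>0$ such that:
\begin{itemize}[nosep]
\item[1.] The model survives if one uses only those ranges $R_x$ that are contained both in $\La_M(x)$ and in the slab $\Z^2\times[-C,C]^{d-2}$;
\item[2.] $\bP(r\le\operatorname{diam}\cC_0<\infty)\le Ce^{-c\sqrt r}$ for all $r$;
\item[3.] If $R_0$ is almost surely connected in $\Z^d$ and $|R_0|$ has an exponential moment, then
\[
\bP(r\le\operatorname{diam}\cC_0<\infty)\le Ce^{-cr},\qquad
\bP(r\le|\cC_0|<\infty)\le C\exp\big(-cr^{(d-1)/d}\big).
\]
\end{itemize}
\end{theorem}

Item 3 applies to (M2), and to (M1) when $\eta$ has an exponential moment, in particular with one frog per site. The exponent $(d-1)/d$ cannot be improved in general. Indeed, independent directed bonds give the cluster of Bernoulli percolation, for which it is optimal \cite{ADS}.

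To define the model on the torus $(\Z/n\Z)^d$, project the ranges of the sites in $[0,n-1]^d$. Let $\cC^{(n)}$ be the outbreak of the origin there.

\begin{theorem}\label{thm:torus}
For a strictly supercritical model, $|\cC^{(n)}|/n^d$ converges in distribution to a variable that equals $\rho$ with probability $\theta$, and $0$ otherwise.
\end{theorem}

\begin{remark}
If $\theta=0$, then $|\cC^{(n)}|$ is tight, since the torus and $\Z^d$ agree locally. So on tori the threshold in the question of \cite{BFHM} is exactly $\lambda_c(t)$. That paper plants an extra frog at the origin. The only change is that $\theta$ becomes the probability that this frog visits $\cF$. In continuous time, $t>t_c(\lambda)$ implies $\lambda>\lambda_c(t)$ by \cite[Theorem C]{MK}, so our theorems also hold above the critical lifespan $t_c(\lambda)$.
\end{remark}

\subsection{Questions and related works}

Lemma \ref{lem:exits} draws on the method of \cite{ADHS}, which adapts the $\varphi(S)$ argument of Duminil-Copin and Tassion \cite{DT} to frogs. There one first activates sites of a finite set $S$ using only trajectories that stay in $S$, and then counts the trajectories that leave. A small expected count forces extinction. We use this decomposition in the opposite direction, to show that survival forces many distinct exit points. Our sprinkling resembles the use in \cite{ADHS} of a second, independent family of particles to pass from one block to the next.

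Seeds, steering and sprinkling come from Grimmett and Marstrand \cite{GM}. Giving a cluster one new chance in each layer it crosses is an idea of Chayes, Chayes and Newman \cite{CCN}. The contour argument for item 3 of Theorem \ref{thm:sharp} follows Kesten and Zhang \cite{KZ}, and regularized passage times appear in \cite{CD}. These arguments are usually run with the Harris inequality, which can fail here: a frog that makes one jump visits $e_1$ or $-e_1$, but not both. Our replacement is Lemma \ref{lem:harris}. It resembles the reverse H\"older inequalities of \cite{MOS}, but we have not seen it stated.

Recent results on growth, such as \cite{FK,CKN}, concern immortal frogs. For mortal frogs, M\"onch and Klippel \cite{MK} proved regularity of the critical curve. For Bernoulli percolation, supercritical sharpness is now known on every transitive graph \cite{DERST}. Our steering needs reflections, which leads to the following question.

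\begin{question}
Which parts of Theorems \ref{thm:shape} and \ref{thm:sharp} hold for frogs on other transitive graphs, or for frogs with a drift?
\end{question}

We make no claim at the critical point itself, where extinction is conjectured in \cite{ADHS}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ may depend on $d$ and on the model, and may change from line to line.

\paragraph{Chains and the Abelian property.}
The set activated from a given source depends only on the ranges. We may therefore reveal the ranges of activated sites in any order. We write $x\xrightarrow{S}y$ if there is a chain from $x$ to $y$ all of whose sites, except possibly the last, lie in $S$. Following \cite{ADHS}, we say that $x$ activates $y$ \emph{internally} to $S$ if there is a chain that uses only ranges contained in $S$. We write $x\xrightharpoonup{S,M}y$ if moreover each range $R_z$ used is contained in $\La_M(z)$. A set at either end of an arrow stands for some site of that set.

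\paragraph{Comparison of ranges.}
The next lemma is \cite[Theorem B]{MK}. A version for locally dependent random graphs goes back to Kuulasmaa \cite{Ku}. We include the short proof.

\begin{lemma}\label{lem:compare}
Let $(R_a)$ and $(R'_a)$ be two families of independent finite ranges. Suppose that $\bP(R_a\cap U\neq\varnothing)\le\bP(R'_a\cap U\ne\varnothing)$ for all $a$ and all $U\not\ni a$. Then for every finite $S$, every $x\in S$ and every set $B$, the event $x\xrightarrow{S}B$ is at least as likely for $R'$ as for $R$. The same holds for the event that $x$ activates infinitely many sites.
\end{lemma}

\begin{proof}
Change the laws at the sites $a\in S$ one at a time, and condition on the other ranges. Either the event does not depend on the range of $a$, or it occurs exactly when that range meets $U:=\{y\ne a:y\xrightarrow{S\setminus\{a\}}B\}$. So no change decreases its probability. For the last assertion take $B=S^c$ and let $S\uparrow\Z^d$.
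\end{proof}

\paragraph{The examples.}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Conditions (A1) and (A2) are immediate. Condition (A3) follows from a union bound over the frogs at the origin, or over its contacts, whose expected number is finite.

For $U\not\ni0$ we have $\bP(R_0\cap U\ne\varnothing)=g(h)$, with $g$ and $h$ as follows. In (M1), $g(h)=1-\bE(1-h)^\eta$ and $h=\bE p^{H_U}\le p$, where $H_U\ge1$ is the hitting time of $U$ by simple random walk. In (M2), $g(h)=1-e^{-\lambda h}$, and $h$ is the probability that one frog hits $U$. In (M3), $g(h)=1-\bE e^{-\beta Ih}$ and $h=J(U)$. In each case $g(0)=0$, and $c\le g'\le C$ on $[0,p]$ in (M1) and on $[0,1]$ otherwise.

Multiply the parameter $p$, $\lambda$ or $\beta$ by a factor $r<1$ so close to $1$ that the model still survives. The new hitting probability is at most
\[
g(rh)\le g(h)-c(1-r)h\le(1-\kappa)g(h),\qquad \kappa:=c(1-r)/C .
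\]
The right side is the hitting probability in the $\kappa$-vaccinated model. That model therefore survives, by Lemma \ref{lem:compare}.
\end{proof}

\paragraph{A substitute for the Harris inequality.}
A function of the ranges is \emph{decreasing} if enlarging a range cannot increase it.

\begin{lemma}\label{lem:harris}
Let $(R_x)_{x\in S}$ be finitely many independent ranges with $\bP(R_x=\{x\})\ge\kappa$, where $\kappa\in(0,1)$. For all decreasing events $E_1,\dots,E_k$,
\[
\bP(E_1\cap\dots\cap E_k)\ge\prod_{i=1}^k\bP(E_i)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=1/\kappa$. We prove that $\bE\prod_if_i^\gamma\ge\prod_i(\bE f_i)^\gamma$ for bounded, nonnegative, decreasing $f_i$. Averaging over one range preserves these properties. By induction it is therefore enough to treat a single range $R_x$.

Each $f_i$ is maximal at $\{x\}$, so we may assume $f_i(\{x\})=1$. Put $g=\sum_i(1-f_i)$ and $u=\bE g$. Then $\prod_i(\bE f_i)^\gamma\le e^{-\gamma u}$ and $\prod_if_i\ge(1-g)_+$. Write the law of $R_x$ as $\kappa\delta_{\{x\}}+(1-\kappa)\nu$. Since $g(\{x\})=0$, the $\nu$-mean of $g$ is $u/(1-\kappa)$. Jensen's inequality under $\nu$ gives
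\[
\bE\prod_if_i^\gamma\ge\Psi(u):=\kappa+(1-\kappa)z^\gamma,\qquad z:=\Big(1-\frac u{1-\kappa}\Big)_+ .
\]
By the weighted arithmetic--geometric mean inequality, $\Psi(u)\ge z^{\gamma(1-\kappa)}=z^{\gamma-1}$. Hence $\Psi'(u)=-\gamma z^{\gamma-1}\ge-\gamma\Psi(u)$. As $\Psi(0)=1$, we get $\Psi(u)\ge e^{-\gamma u}$.
\end{proof}

\paragraph{Overview of the proofs.}
From now on the model is strictly supercritical. We fix $\kappa$ such that the $\kappa$-vaccinated model survives, and denote its law by $\bP^\kappa$.

In Section \ref{sec:exits} we show that the outbreak of a large box has many exit points in each prescribed direction. In Section \ref{sec:renorm} we spend the vaccinated fraction on independent Poisson layers, and bound connection probabilities from below in thick sets. Lemma \ref{lem:compare} transfers this bound to the original model. Section \ref{sec:unique} then shows that a site which activates far away sites also activates every nearby site which is reached from far away. This takes the place of uniqueness of the infinite cluster. Theorem \ref{thm:sharp} follows in Section \ref{sec:finite}, and the other two theorems in Section \ref{sec:shape}. Three routine estimates are in the appendix.

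\section{Sharpness of the Supercritical Phase}\label{sec:sharp}

\subsection{First Exits}\label{sec:exits}

For $n\ge m$, let $W_n:=\{y\notin\La_n:\La_m\xrightarrow{\La_n}y\}$. For $1\le i\le d$ and $\sigma\in\{-1,1\}^d$, let
\[
F_{i,\sigma}:=\{y\in\Z^d:\ n<\sigma_iy_i\le2n,\ \ 0\le\sigma_jy_j\le2n\text{ for all }j\ne i\}.
\]
These $d2^d$ sets cover $\La_{2n}\setminus\La_n$, and the symmetries in (A1) permute them transitively.

\begin{lemma}\label{lem:exits}
For every $\delta>0$ there is $m$ such that, for every $k$ and all sufficiently large $n$,
\[
\bP^\kappa(|W_n\cap F_{i,\sigma}|<k)\le\delta\qquad\text{for all }i,\sigma.
\]
\end{lemma}

\begin{proof}
We work under $\bP^\kappa$. Let $\cC$ be the set activated from $\La_m$, and let $\delta_m=\bP^\kappa(|\cC|<\infty)$. By ergodicity some site almost surely has an infinite outbreak, so $\delta_m\to0$. We first prove that
\begin{equation}\label{eq:many}
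\limsup_{n\to\infty}\bP^\kappa(|W_n|<k)\le\delta_m\qquad\text{for all }m,k.
\end{equation}

Let $S=\La_n$. For $x\in S$, put $R_x^S=R_x$ if $R_x\subseteq S$, and $R_x^S=\{x\}$ otherwise. Let $\cG=\sigma(R_x^S:x\in S)$. The set $K$ activated from $\La_m$ internally to $S$ is $\cG$-measurable. Given $\cG$, the ranges are independent. Set
\[
q_x:=\bP^\kappa(R_x\not\subseteq S\mid\cG),\qquad Z:=\sum_{x\in K}q_x .
\]
The expectation of $Z$ is the analogue of the quantity $\phi(S)$ of \cite{ADHS}.

Since $\bP^\kappa(R_x=\{x\})\ge\kappa$, we have $q_x\le1-\kappa$, and thus $1-q_x\ge e^{-q_x/\kappa}$. So with conditional probability at least $e^{-Z/\kappa}$, no range from $K$ leaves $S$. In that case $\cC=K$. It follows that, for all $z$ and $j$,
\[
\bP^\kappa(Z\le z)\le\bP^\kappa(|K|<j)+e^{z/\kappa}\,\bP^\kappa(j\le|\cC|<\infty).
\]
As $n\to\infty$ the set $K$ increases to $\cC$. Letting first $n$ and then $j$ tend to infinity gives
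\begin{equation}\label{eq:Z}
\limsup_{n\to\infty}\bP^\kappa(Z\le z)\le\delta_m\qquad\text{for every }z.
\end{equation}

For each $x\in K$ with $R_x\not\subseteq S$, select a site of $R_x\setminus S$ by a fixed rule. The selected sites belong to $W_n$. Let $X_y$ be the number of times $y$ is selected, and $X=\sum_yX_y$. Given $\cG$, these are sums of independent Bernoulli variables, $X$ has mean $Z$, and
\[
\bE^\kappa[X_y\mid\cG]\le\kappa^{-1}\sum_x\bP(y\in R_x)=\kappa^{-1}\bE|R_0|=:b<\infty.
\]
Hence $\bE^\kappa[\sum_yX_y^2\mid\cG]\le(1+b)Z$. By the Chebyshev and Markov inequalities, with conditional probability at least $1-4/Z-Z^{-1/2}$ we have both $X\ge Z/2$ and $\sum_yX_y^2\le(1+b)Z^{3/2}$. The Cauchy--Schwarz inequality then gives
\[
|W_n|\ge\frac{X^2}{\sum_yX_y^2}\ge\frac{\sqrt Z}{4(1+b)}.
\]
Together with \eqref{eq:Z} for large $z$, this proves \eqref{eq:many}.

The events $\{|W_n\cap F_{i,\sigma}|<k\}$ are decreasing and have equal probabilities. If they all occur, then $|W_n|<d2^dk$ or $W_n\not\subseteq\La_{2n}$. The latter has probability at most $|\La_n|\bP(\zeta_0>n)$, which tends to $0$. By Lemma \ref{lem:harris} and \eqref{eq:many},
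\[
\limsup_{n\to\infty}\bP^\kappa(|W_n\cap F_{i,\sigma}|<k)^{d2^d/\kappa}\le\delta_m .
\]
It remains to choose $m$ with $\delta_m<\delta^{d2^d/\kappa}$.
\end{proof}

\subsection{Renormalization}\label{sec:renorm}

A \emph{box} is a product of integer intervals. Its side lengths are the cardinalities of these intervals.

\begin{definition}
A set $D\subset\Z^d$ is \emph{$w$-thick} if it is a union of at most $2d$ boxes with all side lengths in $[w,w^3]$, and any two of these boxes are joined by a sequence of them in which consecutive boxes share a cube of side $w$.
\end{definition}

For instance, the shell $\La_{r+w}\setminus\La_r$ is $w$-thick if $2(r+w)+1\le w^3$.

\begin{proposition}\label{prop:thick}
There are $M,w_0$ and $c_0>0$ such that, for all $w\ge w_0$, all $w$-thick sets $D$ and all $u,u'\in D$,
\[
\bP\big(u\xrightharpoonup{D,M}u'\big)\ge c_0 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:thick} and of item 1 of Theorem \ref{thm:sharp}]
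\emph{The layered model.} Let $H=4d\cdot11^d+2$ and $\eps=\kappa/H$. Give each site $x$ a \emph{base set}, distributed as its $\kappa$-vaccinated range. In each of $H$ \emph{layers}, give it also a $\mathrm{Poisson}(\eps)$ number of copies of $R_x$. All these choices are independent. Discard every set at $x$ that is not contained in $D\cap\La_M(x)$. The new range of $x$ is the union of $\{x\}$ and the remaining sets.

Let $U\not\ni x$, and let $q$ be the probability that $R_x$ is contained in $D\cap\La_M(x)$ and meets $U$. The new range avoids $U$ with probability
\[
(1-(1-\kappa)q)\,e^{-\kappa q}\ge(1-(1-\kappa)q)(1-\kappa q)\ge1-q .
\]
By Lemma \ref{lem:compare}, it suffices to prove both assertions for the layered model.

\emph{Constants.} Take $p_0$ from Lemma \ref{lem:rect}. Choose $\delta>0$ with $(3\delta)^{\eps\kappa}\le1-p_0$, and take $m$ from Lemma \ref{lem:exits}. Call $y$ a \emph{seed} of a layer if, in that layer, each $z\in\La_m(y)$ carries the set $\{z,z'\}$ for every neighbor $z'$ of $z$. Activating a seed $y$ activates all of $\La_m(y)$. By (A1) and (A2), a site is a seed with some probability $s>0$. Sites at distance more than $2m$ are seeds independently. Now choose, in this order:
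\begin{itemize}[nosep]
\item $k$ such that $(1-s)^{k/(4m+1)^d}\le\delta$;
\item $n>m$ such that the conclusion of Lemma \ref{lem:exits} holds;
\item $M\ge1$ such that $|\La_n|\bP(\zeta_0>M)\le\delta$.
\end{itemize}
Set $r=5n+M$.

\emph{The exploration.} We explore a renormalized copy of $\Z^d$, whose vertices we call \emph{blocks}. We use only blocks $v$ with $\La_r(nv)\subseteq D$. Two layers are kept aside. The others are indexed by a residue class modulo $11$, one of the $2d$ directions, and a label \emph{escape} or \emph{seed}. A directed edge $(v,v')$ owns the two layers given by the class of $v$ and the direction $v'-v$, restricted to $\La_{5n}(nv)$. Different directed edges own disjoint parts of the randomness.

We maintain a set $\cA$ of activated sites, and reveal base sets only at sites of $\cA$. A block $v$ is \emph{reached} when we have designated a site $x_v$ with
\[
\|x_v-nv\|\le2n,\qquad \La_m(x_v)\subseteq\cA .
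\]
We test edges from reached blocks to unreached blocks, one at a time and each at most once.

Consider the test of $(v,v')$, where $v'=v+\sigma_ie_i$. If $\|x_v-nv'\|\le2n$, we declare success and put $x_{v'}=x_v$. Otherwise $\sigma_i(x_v-nv')_i\in[-3n,-2n)$. For $j\ne i$, choose $\sigma_j$ so that $\sigma_j(x_v-nv)_j\le0$. Then every $y\in x_v+F_{i,\sigma}$ satisfies $\|y-nv'\|\le2n$. Let $\cT$ be the set of seeds in $x_v+F_{i,\sigma}$, for the seed layer of this edge. Put $Q=\La_n(x_v)$, and let $A=\cA\cap Q$ at the start of the test. Use the escape layer at the sites of $A$. Then use the base sets at all newly activated sites of $Q$, until none is left. The test succeeds if some $y\in\cT$ is activated. We then activate $\La_m(y)$ and put $x_{v'}=y$.

\emph{Each test succeeds with conditional probability at least $p_0$.} Condition on the past. The two layers of the edge and the base sets on $Q\setminus A$ have not been revealed. Let $U$ be the set of sites $z$ with $z\xrightarrow{Q\setminus A}\cT$ through base sets. It contains $\cT$ and is disjoint from $A$. The test succeeds if an escape set at a site of $A$ meets $U$. For $x\in A$, let $q_x$ be the probability, given $U$, that a fresh copy of $R_x$ is contained in $\La_M(x)$ and meets $U$. With $Y=\sum_{x\in A}q_x$, the test fails with probability at most $\bE e^{-\eps Y}$.

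To estimate $Y$, put fresh base sets on $A$, for the purpose of this estimate only. Given $U$, none of them meets $U$ with probability
\[
\prod_{x\in A}(1-(1-\kappa)q_x)\ge e^{-Y/\kappa}.
\]
In that case $\La_m(x_v)\xrightarrow{Q}\cT$ fails for the base sets: the last site in $A$ of such a chain would have a base set meeting $U$. On the other hand, this connection fails with probability at most $3\delta$. Indeed, failure requires that a base set in $Q$ was discarded, or that $x_v+F_{i,\sigma}$ contains fewer than $k$ exit points, or that none of $k$ exit points is a seed. So $\bE e^{-Y/\kappa}\le3\delta$, and Jensen's inequality gives
\[
\bE e^{-\eps Y}\le(3\delta)^{\eps\kappa}\le1-p_0 .
\]

By declaring some successes to be failures, we can make each conditional success probability exactly $p_0$. The reached blocks then form the cluster of the initial block in Bernoulli bond percolation with parameter $p_0$.

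\emph{Conclusion for thick sets.} Let $D=\bigcup_lQ_l$ be $w$-thick, and set $Q_l'=\{v:\La_r(nv)\subseteq Q_l\}$. We run the exploration in $\bigcup_lQ'_l$. For $w$ large, each $Q_l'$ is a box with side lengths in $[h,h^4]$, where $h=w/(2n)$. Also $Q'_l\cap Q'_{l'}\neq\varnothing$ whenever $Q_l$ and $Q_{l'}$ share a cube of side $w$. Any two blocks are therefore joined by at most $2d^2$ axis-parallel segments, each lying in a two-dimensional section of some $Q'_l$. By Lemma \ref{lem:rect} and the Harris inequality for Bernoulli percolation, they are connected with probability at least $2^{-2d^2}$.

For $u\in Q_l$, choose $v(u)\in Q_l'$ with $\|u-nv(u)\|\le r+n$. The box $B(u)=Q_l\cap\La_{2r+n}(u)$ has bounded size and contains $\La_r(nv(u))$. With probability at least some $c_1>0$, in a given layer every site of $B(u)$ carries all nearest-neighbor pairs in $B(u)$ that contain it. Then any site of $B(u)$ activates all of $B(u)$. We require this event for $B(u)$ in the first layer kept aside, and for $B(u')$ in the second. Start the exploration from $v(u)$, with $x_{v(u)}=nv(u)$. If it reaches $v(u')$, then $u$ activates $u'$. So we may take $c_0=c_1^2\,2^{-2d^2}$.

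\emph{Conclusion for slabs.} Take $D=\Z^2\times[-r,r]^{d-2}$, and explore the blocks of $\Z^2\times\{0\}^{d-2}$ in breadth-first order. Start in the same way from $u=0$. Since $p_0>1/2$, infinitely many blocks are reached with positive probability.
\end{proof}

\subsection{Local Uniqueness}\label{sec:unique}

Below, $N$ is a power of $2$ and $w=\lfloor\sqrt N\rfloor$. We take $N\ge N_0$, where $N_0$ is a power of $2$ so large that $w\ge\max\{w_0,M\}$ and $w^3\ge16N+1$. Let $E_N(a)$ be the event that the following three statements hold, where all arrows refer to chains whose non-final sites lie in $\La_{10N}(a)$.
\begin{itemize}[nosep]
\item[(a)] $\zeta_z\le w$ for every $z\in\La_{10N}(a)$.
\item[(b)] If $x,y\in\La_N(a)$, $x\to\La_{3N}(a)^c$ and $\La_{3N}(a)^c\to y$, then $x\to y$.
\item[(c)] Some $z\in\La_{N/2}(a)$ satisfies $z\to\La_{6N}(a)^c$ and $\La_{6N}(a)^c\to z$.
\end{itemize}
A site $z$ as in (c) is a \emph{hub} of $a$ at scale $N$. The event $E_N(a)$ depends only on $(\tau_z:z\in\La_{10N}(a))$.

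\begin{lemma}\label{lem:local}
We have $\bP(E_N(a)^c)\le Ce^{-c\sqrt N}$.
\end{lemma}

\begin{proof}
Let $a=0$. The bound for (a) follows from (A3).

For (c), consider the disjoint $w$-thick boxes
\[
[-8N,8N]\times[jw,(j+1)w)\times[0,w)^{d-2},\qquad 0\le j<\lfloor w/2\rfloor .
\]
By Proposition \ref{prop:thick}, each of them independently, with probability at least $c_0$, contains a chain from one end to the other with steps of length at most $M$. Such a chain visits $\La_{N/2}$ and so contains a hub. Hence (c) fails with probability at most $(1-c_0)^{\lfloor w/2\rfloor}$.

For (b), replace every range $R_z$ not contained in $\La_w(z)$ by $\{z\}$. When (a) holds, this changes nothing in $\La_{10N}$. Fix $x,y\in\La_N$. For $0\le i\le w$, let $S_i=\La_{N+iw}\subseteq\La_{2N}$ and
\[
Y_i:=\{z\in S_i:z\xrightarrow{S_i}y\},\qquad V_i:=\{z\notin S_i:R_z\cap Y_i\ne\varnothing\}.
\]
Let $G_i$ be the event that $x\notin Y_i$, that $x\xrightarrow{S_i}S_i^c$, and that $V_i\ne\varnothing$. Considering first exits and last entrances of chains, we see that $G_{i+1}\subseteq G_i$. If (a) holds and (b) fails for the pair $x,y$, then $G_w$ occurs.

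For $i<w$, condition on the ranges in $S_i$ and on the set $V_i$. This determines $G_i$. Suppose that $G_i$ occurs, and let $D=S_{i+1}\setminus S_i$. Because of the truncation, $V_i\subseteq D$, and there is $u\in D$ with $x\xrightarrow{S_i}u$. The ranges at the sites of $D\setminus V_i$ are conditionally independent, each being conditioned to avoid $Y_i$. A subset of $D$ always avoids $Y_i$. So each subset of $D$ is at least as likely to be the range of such a site as it was before the conditioning. The event $u\xrightharpoonup{D,M}V_i$ does not depend on the ranges in $V_i$, since a chain can be stopped when it first enters $V_i$. Its conditional probability is thus at least its unconditional probability, with $u$ and $V_i$ regarded as fixed. This is at least $c_0$, by Proposition \ref{prop:thick}.

On that event $x\in Y_{i+1}$, so $G_{i+1}$ fails. Therefore $\bP(G_w)\le(1-c_0)^w$. A union bound over $x$ and $y$ completes the proof.
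\end{proof}

We record how hubs communicate:
\begin{equation}\label{eq:hubs}
\text{if $\|a-a'\|\le1$ and $E_N(a)\cap E_N(a')$ occurs, each hub of $a$ activates each hub of $a'$.}
\end{equation}
Indeed, a hub of $a'$ lies in $\La_N(a)$ and is the end of a chain as in (c). The last site of that chain outside $\La_{3N}(a)$ lies in $\La_{4N}(a)$, by (a) for $a'$. So (b) for $a$ applies.

Let $N(a)$ be the least power of two $N\ge N_0$ such that $E_{N'}(a)$ occurs for all powers of two $N'\ge N$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:Ntail}
\bP(N(a)>r)\le Ce^{-c\sqrt r}.
\end{equation}

\begin{proposition}\label{prop:structure}
Let $N\ge N(a)$ be a power of $2$. The following hold, with no restriction on the chains.
\begin{itemize}[nosep]
\item[1.] No range $R_z$ with $z\notin\La_{10N}(a)$ meets $\La_{3N}(a)$.
\item[2.] If $x,y\in\La_N(a)$, $x\to\La_{3N}(a)^c$ and $\La_{3N}(a)^c\to y$, then $T(x,y)\le CN^{d+1}$.
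\item[3.] Every hub of $a$ at scale $N$ belongs to $\cF\cap\cB$.
\item[4.] If $a\to\La_{3N}(a)^c$, then $a\in\cF$. If $\La_{3N}(a)^c\to a$, then $a\in\cB$.
\end{itemize}
\end{proposition}

\begin{proof}
A site $z\notin\La_{10N}(a)$ lies in $\La_{10N'}(a)\setminus\La_{5N'}(a)$ for some power of two $N'\ge2N$. Then $\zeta_z\le\sqrt{N'}$, which gives item 1.

In item 2, stop the first chain when it first leaves $\La_{3N}(a)$, and start the second at its last site outside $\La_{3N}(a)$. By item 1, statement (b) applies to these chains. The resulting chain from $x$ to $y$ can be taken self-avoiding. Its duration is then at most $|\La_{10N}|\,w$.

By (b) at scale $2N$, the hubs of $a$ at scales $N$ and $2N$ activate one another. Iterating, a hub at scale $N$ activates, and is activated by, arbitrarily distant sites. This is item 3. Item 4 follows by applying item 2 to $a$ and a hub.
\end{proof}

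\subsection{Finite Outbreaks}\label{sec:finite}

\begin{proof}[Proof of items 2 and 3 of Theorem \ref{thm:sharp}]
By item 4 of Proposition \ref{prop:structure}, a finite outbreak is contained in $\La_{3N(0)}$. So item 2 follows from \eqref{eq:Ntail}.

For item 3, fix a large $N$ and tile $\Z^d$ by the boxes $B_v=2Nv+[-N,N)^d$. Call $v$ \emph{good} if $E_N(a)$ occurs for all $a\in\La_{5N}(2Nv)$, and no range with more than $w$ sites meets $\La_{5N}(2Nv)$. Otherwise call it \emph{bad}. Suppose that $\cC_0$ is finite and not contained in $\La_{3N}$. The set $\widehat\cC=\{v:B_v\cap\cC_0\ne\varnothing\}$ is finite, and it is connected because the ranges are.

We claim that if $v\in\widehat\cC$ is good, then all its neighbors are in $\widehat\cC$. Take $y\in\cC_0\cap B_v$. If $\|y\|\le3N$, put $y'=0$. Otherwise let $y'$ be the last site outside $\La_{3N}(y)$ on a chain from $0$ to $y$. Its range is connected and has at most $w$ sites. In both cases $y'\in\cC_0\cap\La_{5N}(2Nv)$, and $y'$ reaches $\La_{3N}(y')^c$ by a chain with non-final sites in $\La_{10N}(y')$. By (b), $y'$ activates a hub of $y'$. By \eqref{eq:hubs}, it then activates a hub of $2Nv'$ for each neighbor $v'$ of $v$. That hub lies in $B_{v'}$, which proves the claim.

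Let $\Gamma$ be the set of $v\in\widehat\cC$ that have a neighbor in the infinite component of $\Z^d\setminus\widehat\cC$. All its elements are bad. If a finite subset of $\Z^d$ and its complement are both connected, then its inner vertex boundary is $*$-connected, that is, connected by steps of supremum norm one \cite{DP,Ti}. Applying this to $\widehat\cC$ with its holes filled shows that $\Gamma$ is $*$-connected.

Every axis-parallel line that meets $\widehat\cC$ also meets $\Gamma$. Hence $|\Gamma|\ge\operatorname{diam}\widehat\cC$ and, by the Loomis--Whitney inequality, $|\Gamma|\ge|\widehat\cC|^{(d-1)/d}$. In particular $\Gamma\subseteq\La_{|\Gamma|}$. There are at most $e^{Ck}$ $*$-connected subsets of $\La_k$ with $k$ elements, where $C$ depends only on $d$. By Lemma \ref{lem:bad}, for $N$ large the probability that one of them is entirely bad is at most $e^{-k}$. Summing over $k$ gives both bounds.
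\end{proof}

\section{Existence of the Limit Shape}\label{sec:shape}

\subsection{The Infinite Lattice}

Let $a^*$ be the lexicographically first hub of $a$ at scale $N(a)$. It belongs to $\cF\cap\cB$, so $\rho>0$ by stationarity. Define
\[
T^*(a,b):=T(a^*,b^*).
\]
This process is stationary and satisfies the triangle inequality. For neighbors $a,b$, item 2 of Proposition \ref{prop:structure} at scale $2\max\{N(a),N(b)\}$ gives
\[
T^*(a,b)\le C\big(N(a)^{d+1}+N(b)^{d+1}\big).
\]
In particular $T^*$ is integrable. Summing along a shortest lattice path and using Lemma \ref{lem:path}, we find $C_1$ such that, for every $q\ge2$ and $r\ge1$,
\begin{equation}\label{eq:lip}
\bP(T^*(a,b)>C_1r)\le C_qr^{-q/2}\qquad\text{whenever }\|a-b\|\le r .
\end{equation}

\begin{lemma}\label{lem:star}
There is a deterministic seminorm $\mu$ on $\R^d$ such that, almost surely, $T^*(0,b)=\mu(b)+o(\|b\|)$ as $b\to\infty$ in $\Z^d$.
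\end{lemma}

\begin{proof}
By Kingman's subadditive ergodic theorem, for each $z\in\Z^d$ the ratio $T^*(0,kz)/k$ converges almost surely and in $L^1$ to a constant $\mu(z)$. The function $\mu$ is subadditive, positively homogeneous, and at most $C\|z\|$. Choosing a different hub of $a$ at scale $N(a)$ changes $T^*$ by at most $CN(a)^{d+1}$, by item 2 of Proposition \ref{prop:structure}. This does not affect $\mu$. So (A1) gives $\mu(-z)=\mu(z)$, and $\mu$ extends to a seminorm on $\R^d$.

Fix an integer $L\ge1$. For $b\neq0$, let $k=\lceil\|b\|/L\rceil$, and choose $z\in\La_L$ with $\|b-kz\|\le k$. By \eqref{eq:lip} with large $q$ and the Borel--Cantelli lemma, both $T^*(kz,b)$ and $T^*(b,kz)$ are at most $C_1k$ for all but finitely many $b$. For those $b$,
\[
|T^*(0,b)-\mu(b)|\le\max_{z\in\La_L}|T^*(0,kz)-k\mu(z)|+Ck ,
\]
with $C$ independent of $L$. Thus $\limsup|T^*(0,b)-\mu(b)|/\|b\|\le C/L$. Let $L\to\infty$.
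\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By \eqref{eq:Ntail} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:log}
\max_{\|a\|\le2r}N(a)\le(\log r)^3\qquad\text{for all large }r .
\end{equation}
We work on the event $0\in\cF$. Item 2 of Proposition \ref{prop:structure}, at a large enough scale, shows that $0\to y$ for every $y\in\cB$. Conversely, every $y\in\cC_0$ with $\|y\|>3N(y)$ lies in $\cB$, by item 4 of that proposition. With \eqref{eq:log}, this proves item 1.

We next compare $T$ with $T^*$. Let $y\in\cC_0$ have large norm, and let $N$ be the least power of $2$ above $(\log\|y\|)^3$. Since $0\in\cF$ and $y\in\cB$,
\[
T(0,y)\le T(0,0^*)+T^*(0,y)+T(y^*,y)\le T^*(0,y)+CN^{d+1}.
\]
The reverse bound needs more care, since $0$ need not lie in $\cB$, nor $y$ in $\cF$. Take any chain from $0$ to $y$. Let $x'$ be its first site outside $\La_{3N}$, and $y'$ its last site outside $\La_{3N}(y)$. Then $x'\in\La_{4N}$ by (a), and $y'\in\La_{10N}(y)$ by item 1 of Proposition \ref{prop:structure}. So $x'$ comes before $y'$. By \eqref{eq:log} and item 4 of that proposition, $x'\in\cB$ and $y'\in\cF$. Its item 2, at scale $16N$, bounds $T(0^*,x')$ and $T(y',y^*)$ by $CN^{d+1}$. Taking the infimum over chains gives $T^*(0,y)\le T(0,y)+CN^{d+1}$. By Lemma \ref{lem:star},
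\begin{equation}\label{eq:conv}
T(0,y)=\mu(y)+o(\|y\|)\qquad\text{as }y\to\infty\text{ in }\cC_0 .
\end{equation}

We now show that $\mu$ is a norm. By (A3) there is $\alpha>0$ with $\bE[|R_0|e^{\alpha\zeta_0}]<\infty$. By (A2) and dominated convergence, there is $\gamma>0$ with
\[
\sum_{y\ne0}\bE\,e^{\alpha\|y\|-\gamma\tau_0(y)}\le\tfrac12 .
\]
The steps of a self-avoiding chain start at different sites, so their durations are independent. Summing over such chains gives $\bE\sum_ye^{\alpha\|y\|-\gamma T(0,y)}\le2$. Hence $T(0,y)\ge(\alpha/\gamma)\|y\|$ for all but finitely many $y$. For each $z\in\Z^d\setminus\{0\}$, the ergodic theorem gives $kz\in\cB$ for infinitely many $k$. Since $\theta>0$, \eqref{eq:conv} yields $\mu(z)\ge(\alpha/\gamma)\|z\|$. This proves item 2.

By items 1 and 2, for every $\eps>0$ and all large $s$,
\[
\cB\cap(1-\eps)s\mathbb B\ \subseteq\ \xi_s\ \subseteq\ \cC_0\cap(1+\eps)s\mathbb B .
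\]
Every site $a$ is within distance $N(a)$ of $\cB$, so \eqref{eq:log} gives convergence in the Hausdorff metric. By the multiparameter ergodic theorem, $|\cB\cap s\mathbb B|/s^d\to\rho\operatorname{vol}(\mathbb B)$. As $\cC_0\setminus\cB$ is finite, item 3 follows.
\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Lift the model on the torus to an $n$-periodic model on $\Z^d$. Then $\cC^{(n)}$ is the projection of the lifted outbreak. Let $N$ be the least power of $2$ above $(\log n)^3$. For large $n$, the lifted model has the law of the original one on every box $\La_{10N}(a)$. By Lemma \ref{lem:local}, with probability tending to one $E_N(a)$ occurs for all $a$.

Say that $x$ is \emph{outgoing} if $x\to\La_{3N}(x)^c$, and \emph{incoming} if $\La_{3N}(x)^c\to x$, in both cases by a chain with non-final sites in $\La_{10N}(x)$. By Proposition \ref{prop:structure} and \eqref{eq:Ntail}, the probabilities of these two events tend to $\theta$ and $\rho$. Sites at distance more than $20N$ on the torus are incoming independently. By Chebyshev's inequality, the fraction of incoming sites tends to $\rho$ in probability.

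Suppose that all the events $E_N(a)$ occur. If the origin is not outgoing, the lifted outbreak is contained in $\La_{3N}$. If it is outgoing, it activates its hubs by (b), then all hubs by \eqref{eq:hubs}, and then all incoming sites by (b). Moreover, by (a), every activated site outside $\La_{3N}$ is incoming. So $|\cC^{(n)}|$ differs from the number of incoming sites on the torus by at most $|\La_{3N}|=o(n^d)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Bernoulli Percolation in Rectangles}

\begin{lemma}\label{lem:rect}
There is an absolute constant $p_0\in(1/2,1)$ with the following property. In Bernoulli bond percolation with parameter $p_0$ on a rectangle of $\Z^2$ whose side lengths lie in $[h,h^4]$, any two vertices are connected with probability at least $1/2$.
\end{lemma}

\begin{proof}
If they are not connected, a closed minimal edge cutset separates them. It is dual to a circuit, or to a path with both ends on the boundary. Let $\ell$ be its length. If $\ell<h$, it cannot join opposite sides. It then cuts off a set of diameter at most $C\ell$ containing one of the two vertices, so there are at most $C\ell^23^\ell$ choices. If $\ell\ge h$, there are at most $Ch^83^\ell\le C\ell^83^\ell$ choices. The total probability is at most $\sum_{\ell\ge1}C\ell^8(3(1-p_0))^\ell$, which is below $1/2$ for $p_0$ close to $1$.
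\end{proof}

\subsection{Sums along Paths}

\begin{lemma}\label{lem:path}
There is $C$ such that, for every $q\ge2$, every $r\ge1$ and every shortest lattice path $z_1,\dots,z_\ell$ with $\ell\le dr+1$,
\[
\bP\Big(\sum_{i=1}^\ell N(z_i)^{d+1}>Cr\Big)\le C_qr^{-q/2}.
\]
\end{lemma}

\begin{proof}
If $N(z)>N_0$, then $E_{N(z)/2}(z)$ fails. Therefore
\[
N(z)^{d+1}\le V(z):=N_0^{d+1}+\sum_{N}(2N)^{d+1}\mathbf 1_{E_N(z)^c},
\]
where the sum is over powers of two $N\ge N_0$. By Lemma \ref{lem:local}, $\bE V(z)<\infty$. For fixed $N$, the events $E_N(z_i)$ with $i$ in one residue class modulo $20dN+1$ are independent. Apply the Marcinkiewicz--Zygmund inequality in each class, and Minkowski's inequality over the classes and over $N$. This gives
\[
\Big\|\sum_{i=1}^\ell\big(V(z_i)-\bE V(z_i)\big)\Big\|_{L^q}\le C_q\sqrt\ell\,\sum_NN^{d+2}\,\bP(E_N(0)^c)^{1/q}\le C_q'\sqrt\ell .
\]
Markov's inequality completes the proof.
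\end{proof}

\subsection{Bad Blocks}

\begin{lemma}\label{lem:bad}
Assume the hypotheses of item 3 of Theorem \ref{thm:sharp}, and let $\delta>0$. For all large $N$ and every $\Gamma\subset\Z^d$ with $k\ge1$ elements, the probability that all elements of $\Gamma$ are bad is at most $\delta^k$.
\end{lemma}

\begin{proof}
At least $k/2$ elements of $\Gamma$ must be bad for the same one of the two reasons. The first reason is that some $E_N(a)$ fails. It occurs independently for blocks at distance at least $16$. So this case has probability at most
\[
2^k\big(C|\La_{5N}|e^{-c\sqrt N}\big)^{k/(2\cdot31^d)} .
\]

For the second reason, choose $\alpha>0$ with $\bE e^{\alpha|R_0|}<\infty$. If $|R_z|>w$, let $X_z$ be the number of $v\in\Gamma$ for which $R_z$ meets $\La_{5N}(2Nv)$. Otherwise let $X_z=0$. A connected set of $L>w$ sites meets at most $C(1+L/N)\le C_2L/w$ of these boxes. Put $\gamma=\alpha w/(2C_2)$. By independence and translation invariance,
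\begin{align*}
\bE\exp\Big(\gamma\sum_zX_z\Big)&\le\exp\Big(\sum_z\bE\big[e^{\alpha|R_z|/2};X_z>0\big]\Big)\\
&\le\exp\Big(k\,|\La_{5N}|\,\bE\big[|R_0|e^{\alpha|R_0|/2};|R_0|>w\big]\Big).
\end{align*}
The right side is at most $e^k$ for large $N$. Hence $\bP(\sum_zX_z\ge k/2)\le e^{k-\gamma k/2}$. For large $N$, both bounds are at most $(\delta/2)^k$.
\end{proof}

\end{document}
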